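\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rio}{\mathcal{R}_{\mathrm{io}}}
\newcommand{\hRio}{\widehat{\mathcal{R}}_{\mathrm{io}}}

\begin{document}

\title{Self-returning points via fixed targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kirsebom, Kunde and Persson improved Boshernitzan's rate of
  recurrence for interval maps that mix exponentially for $L^1$
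  against $BV$. We give a short proof of their theorem. One
  application of mixing makes the centre of the targets independent
  of the orbit, and Chebyshev's inequality for fixed targets does the
  rest. No correlations between return events are estimated, and the
  density and Frostman assumptions on the measure are not needed. We
  also give a short proof of their dichotomy for linear maps of the
  torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a Borel map of a compact metric space $X$, preserving a
Borel probability measure $\mu$. We write $B(x,r)$ for the open ball,
which is empty when $r=0$. Given radii $r_n \geq 0$, the set of
self-returning points is
\[
  \Rio(r_n) = \{\, x \in X : T^n x \in B(x,r_n)
  \text{ for infinitely many } n \,\}.
\]
One may prescribe the measures $M_n \in [0,1]$ of the targets instead
of their radii. This gives the set
\[
  \hRio(M_n) = \{\, x \in X : T^n x \in B(x,r_n(x))
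  \text{ for infinitely many } n \,\},
\]
where $r_n(x)$ is any radius with $\mu(B(x,r_n(x))) = M_n$. The
question is when these sets have full measure.

For targets that do not depend on $x$, mixing answers the
corresponding question in a few lines, by a variance estimate
\cite{Philipp,Kim}. Recurrence is harder because the starting point
determines both the orbit and the targets. We show that on the
interval these two roles can be separated in a single step.

\subsection{Known results about $\Rio$ and $\hRio$}

Boshernitzan \cite{Bos} proved, for every measure preserving map of
$[0,1]$, that $\liminf_n n\,|T^n x - x| < \infty$ almost everywhere.
Pawelec \cite{Pawelec} gained a factor $\log\log n$ under mixing and
regularity assumptions. Kirsebom, Kunde and Persson
\cite[Theorems A and B]{KKP} came close to the natural condition
$\sum r_n = \infty$, with decay of correlations as the only dynamical
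assumption. This is the theorem that we reprove.

The proof in \cite{KKP} approximates functions of three variables by
step functions in order to bound the measure of the intersection of
two return events. The errors are controlled by a Frostman condition,
summed over pairs of times, and inserted in the Chung--Erd\H{o}s
inequality. Zheng \cite{Zheng} extends the theorem to twisted
recurrence along the same lines. The counting results of Persson
\cite{Persson} and of Persson and Rodriguez Sponheimer \cite{PRS},
which restrict the sequence $M_n$ in other ways, also rest on
correlations between return events.

With more structure on the map, exact dichotomies are known. They
cover conformal systems \cite{HLSW}, expanding endomorphisms of the
torus \cite[Theorem D]{KKP}, and classes of piecewise expanding maps
\cite{HeLiao,LLSV}. See \cite{HLV} for a survey.

\subsection{Outline of the paper}

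Theorems~\ref{thm:A} and~\ref{thm:B} are the full measure results of
\cite{KKP}, with weaker assumptions on $\mu$. Their proof is our main
purpose. The two lemmas behind it also lead quickly to the other
results of \cite{KKP} on $\Rio$ and $\hRio$, which we include as
Theorems~\ref{thm:C} and~\ref{thm:D}. The lettering agrees with
\cite{KKP}. Eventually always returning points are not considered
here.

\section{Main results}

\subsection*{The measure of $\Rio$ and $\hRio$ for mixing interval maps}

Let $X = [0,1]$ and put $\|g\|_{BV} = \sup|g| + \var g$.

\begin{defn}
  The system has \emph{decay of correlations $p(n)$ for $L^1$ against
  $BV$} if
  \begin{equation} \label{eq:decay}
    \Bigl| \int (f \circ T^n)\, g \dd\mu
    - \int f \dd\mu \int g \dd\mu \Bigr|
    \leq p(n)\, \|f\|_{L^1(\mu)}\, \|g\|_{BV}
  \end{equation}
  for all $n \geq 1$, $f \in L^1(\mu)$ and $g$ of bounded variation.
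  The decay is \emph{summable} if $\sum p(n) < \infty$, and
  \emph{exponential} if $p(n) = Ce^{-\tau n}$ with $C,\tau > 0$.
\end{defn}

\begin{maintheorem} \label{thm:A}
  Let $([0,1],T,\mu)$ have exponential decay of correlations for
  $L^1$ against $BV$. If
  \begin{equation} \label{eq:window}
    \limsup_{N \to \infty} \sum_{c \log N \leq n \leq N} r_n = \infty
    \qquad \text{for every } c > 0,
  \end{equation}
  then $\mu(\Rio(r_n)) = 1$.
\end{maintheorem}

\begin{maintheorem} \label{thm:B}
  Let $([0,1],T,\mu)$ have exponential decay of correlations for
  $L^1$ against $BV$, and let $\mu$ have no atoms. If
  \eqref{eq:window} holds with $M_n$ in place of $r_n$, then
  $\mu(\hRio(M_n)) = 1$.
\end{maintheorem}

\begin{remark}
  In \cite{KKP}, Theorem~\ref{thm:A} also requires $\mu$ to have a
  density that is bounded away from zero and lies in $L^q$ for some
  $q>1$. Theorem~\ref{thm:B} there requires the Frostman condition
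  $\mu(B(x,r)) \leq c r^s$ with $s>0$, which excludes atoms. The
  statements above therefore contain the original ones. Condition
  \eqref{eq:window} is unchanged, and we do not decide whether
  $\sum r_n = \infty$ would suffice.
\end{remark}

In the opposite direction, summable decay is enough.

\begin{maintheorem} \label{thm:C}
  Let $([0,1],T,\mu)$ have summable decay of correlations for $L^1$
  against $BV$. If $\sum_n \int \mu(B(x,r_n)) \dd\mu(x) < \infty$,
  then $\mu(\Rio(r_n)) = 0$. If $\sum_n M_n < \infty$, then
  $\mu(\hRio(M_n)) = 0$.
\end{maintheorem}

\subsection*{A dichotomy for linear maps}

Let $X = \T^d = \R^d/\Z^d$, with the quotient Euclidean metric and
Lebesgue measure $\mu$.

\begin{maintheorem} \label{thm:D}
  Let $Tx = Ax \bmod 1$, where $A$ is an integer matrix with no root
  of unity among its eigenvalues. If $\sum r_n^d < \infty$, then
  $\mu(\Rio(r_n)) = 0$. If $\sum r_n^d = \infty$ and every eigenvalue
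  has modulus greater than $1$, then $\mu(\Rio(r_n)) = 1$.
\end{maintheorem}

\subsection{Intuition and origin of the ideas}

Suppose that $x$ makes no return at the times $L, \ldots, N$. Then the
orbit of $y = T^L x$ misses a list of targets centred at $x$. We
regard this as a single condition on the pair $(x,y)$. For fixed $x$,
it is a fixed target problem in $y$. For fixed $y$, each visit of the
orbit rules out one interval of centres, so at most $N+1$ intervals
remain. The condition may be very irregular in $y$, but
\eqref{eq:decay} asks for no regularity in that variable. We may
therefore treat $x$ and $y$ as independent, at a cost of
$3(N+1)p(L)$. This is negligible once $L$ is a large multiple of
$\log N$, which explains \eqref{eq:window}.

The ingredients have precedents. Lemma~\ref{lem:decouple} is a variant
of \cite[Lemma~3.1]{KKP}, which goes back to Persson and Rams
\cite{PR} and is applied in \cite{KKP,Zheng} to one return at a time.
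Reading \eqref{eq:decay} as a bound on conditional distribution
functions is an idea of Dedecker and Prieur \cite{DP}.
Lemma~\ref{lem:second} is the classical variance argument, and the
Lipschitz property of the radii is used in \cite{Zheng}. Comparing
returns with hits after a time gap is a standard device for
distributional limit laws; see for instance \cite{PS,HT}. The
simplification comes from decoupling the whole event of no return at
once, which the count of intervals above makes possible without any
approximation.

\subsection{Structure of the paper}

Section~\ref{sec:lemmas} contains the two lemmas, and
Section~\ref{sec:AB} derives Theorems~\ref{thm:A} and~\ref{thm:B} from
them. Sections~\ref{sec:C} and~\ref{sec:D} treat the remaining
theorems. Only textbook measure theory and linear algebra are assumed.

\section{Consequences of correlation decay} \label{sec:lemmas}

Intervals may be open, closed, half-open, single points or empty. The
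indicator of an interval has $BV$ norm at most $3$, so
\eqref{eq:decay} gives
\begin{equation} \label{eq:mix}
  \mu(I \cap T^{-n}E) \leq \bigl(\mu(I) + 3p(n)\bigr)\, \mu(E)
\end{equation}
for every interval $I$ and Borel set $E$ in $[0,1]$. We use nothing
else about $T$, apart from the invariance of $\mu$.

\begin{lemma} \label{lem:decouple}
  Let $W \subset [0,1]^2$ be a Borel set such that each section
  $W^y = \{\, x : (x,y) \in W \,\}$ is a union of at most $k$ disjoint
  intervals. Then, for $L \geq 1$,
  \[
    \mu\{\, x : (x,T^L x) \in W \,\}
    \leq (\mu \times \mu)(W) + 3k\,p(L).
  \]
\end{lemma}

\begin{proof}
  Let $\mu_y$ be the conditional distribution of $x$ given
  $T^L x = y$. That is \cite[Theorems 6.3 and 6.4]{Kallenberg}, the
  $\mu_y$ are probability measures, measurable in $y$, such that
  \begin{equation} \label{eq:cond}
    \mu\{\, x : (x,T^L x) \in U \,\} = \int \mu_y(U^y) \dd\mu(y)
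  \end{equation}
  for all Borel sets $U \subset [0,1]^2$. Take $U = I \times E$. Since
  $E$ is arbitrary in \eqref{eq:mix}, we get
  \[
    \mu_y(I) \leq \mu(I) + 3p(L)
  \]
  for almost every $y$. Outside one null set, this holds for all
  $I = (a,b) \cap [0,1]$ with $a,b$ rational. It then holds for all
  intervals, because their indicators are pointwise limits of
  indicators of these. Hence $\mu_y(W^y) \leq \mu(W^y) + 3k\,p(L)$ for
  almost every $y$. Integrate, using \eqref{eq:cond}.
\end{proof}

The second lemma holds in any probability space. We read $1/0$ as
$\infty$.

\begin{lemma} \label{lem:second}
  Let $q(j) \geq 0$ and $K = 1 + 2\sum_{j \geq 1} q(j) < \infty$.
  Suppose that the events $E_L, \ldots, E_N$ satisfy
  \begin{equation} \label{eq:overlap}
    \mu(E_m \cap E_n) \leq \bigl(\mu(E_m) + q(n-m)\bigr)\, \mu(E_n)
    \qquad (m < n).
  \end{equation}
  Then the probability that none of them occurs is at most $K/S$,
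  where $S = \sum_{n=L}^N \mu(E_n)$.
\end{lemma}

\begin{proof}
  The function $Z = \sum_n \one_{E_n}$ has mean $S$, and
  \[
    \int Z^2 \dd\mu = S + 2\sum_{m<n} \mu(E_m \cap E_n)
    \leq S^2 + KS.
  \]
  Therefore $S^2 \mu\{Z = 0\} \leq \int (Z-S)^2 \dd\mu \leq KS$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}} \label{sec:AB}

\subsection{The probability of no return}

Let $\rho_n \colon [0,1] \to [0,\infty)$ be $1$-Lipschitz functions
and put $B_n(x) = B(x,\rho_n(x))$. Both $x - \rho_n(x)$ and
$x + \rho_n(x)$ are non-decreasing in $x$. So for each $w \in [0,1]$,
the set
\begin{equation} \label{eq:interval}
  \{\, x : w \in B_n(x) \,\}
  = \{\, x : x - \rho_n(x) < w < x + \rho_n(x) \,\}
\end{equation}
is an interval.

\begin{prop} \label{prop:main}
  Assume summable decay of correlations and let
  $K = 1 + 6\sum_j p(j)$. For $1 \leq L \leq N$, put
  \[
    F = \{\, x : T^n x \notin B_n(x) \text{ for all } L \leq n \leq N \,\},
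    \qquad
    \sigma(x) = \sum_{n=L}^N \mu(B_n(x)).
  \]
  Then
  \[
    \mu(F) \leq K \int \frac{\mathrm{d}\mu}{\sigma} + 3(N+1)\,p(L).
  \]
\end{prop}

\begin{proof}
  We have $F = \{\, x : (x,T^L x) \in W \,\}$ for the Borel set
  \[
    W = \{\, (x,y) : T^{n-L} y \notin B_n(x)
    \text{ for all } L \leq n \leq N \,\}.
  \]

  Fix $y$. By \eqref{eq:interval}, the section $W^y$ is obtained by
  removing at most $N$ intervals from $[0,1]$, so it consists of at
  most $N+1$ intervals. Lemma~\ref{lem:decouple} gives
  $\mu(F) \leq (\mu \times \mu)(W) + 3(N+1)p(L)$.

  Now fix $x$ and let $E_n = T^{-(n-L)} B_n(x)$. By invariance,
  $\mu(E_n) = \mu(B_n(x))$ and
  $\mu(E_m \cap E_n) = \mu(B_m(x) \cap T^{-(n-m)} B_n(x))$ for $m<n$.
  Thus \eqref{eq:mix} gives \eqref{eq:overlap} with $q = 3p$, and
  Lemma~\ref{lem:second} gives
  $\mu\{\, y : (x,y) \in W \,\} \leq K/\sigma(x)$. Integrate in $x$.
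\end{proof}

\subsection{Proof of the theorems}

Let $p(n) = Ce^{-\tau n}$. For large $N$, take
$L = \lceil (2/\tau) \log N \rceil$, so that $(N+1)p(L) \to 0$, and
write $F_N$ and $\sigma_N$ for $F$ and $\sigma$. Since
$L \to \infty$, a point with finitely many returns lies in $F_N$ for
all large $N$. By Fatou's lemma and Proposition~\ref{prop:main},
\begin{equation} \label{eq:final}
  \mu\{\, x : T^n x \in B_n(x) \text{ only finitely often} \,\}
  \leq K \liminf_{N \to \infty} \int \frac{\mathrm{d}\mu}{\sigma_N}.
\end{equation}
It remains to choose $\rho_n$ so that the right-hand side is zero.

\subsubsection{Proof of Theorem~\ref{thm:B}}

As $\mu$ has no atoms, $\mu(B(x,r))$ is continuous in $r$. Let
$\rho_n(x) \leq r_n(x)$ be the smallest $r \geq 0$ with
$\mu(B(x,r)) = M_n$. The inclusion $B(x,r) \subset B(x',r+|x-x'|)$
shows that $\rho_n$ is $1$-Lipschitz. Now $\sigma_N$ is the constant
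$\sum_{n=L}^N M_n$, which is unbounded in $N$ by assumption, and
\eqref{eq:final} finishes the proof. \qed

\subsubsection{Proof of Theorem~\ref{thm:A}}

We may assume that $r_n \leq 1$ for large $n$, since otherwise every
point belongs to $\Rio(r_n)$. Take $\rho_n \equiv r_n$. The sums
$S_N = \sum_{n=L}^N r_n$ are unbounded by \eqref{eq:window}. If $\mu$
has a density bounded below by $h_0 > 0$, as in \cite{KKP}, then
$\sigma_N \geq h_0 S_N$ for large $N$, and \eqref{eq:final} already
finishes the proof.

For arbitrary $\mu$ we need one more observation. Given
$0 < r \leq 1$, partition $[0,1]$ into at most $2/r$ intervals of
length less than $r$. The ball $B(x,r)$ contains the interval in which
$x$ lies, so $\int \mu(B(x,r))^{-1} \dd\mu(x) \leq 2/r$. By the
Cauchy--Schwarz inequality, omitting terms with $r_n = 0$,
\[
  S_N^2 \int \frac{\mathrm{d}\mu}{\sigma_N}
  \leq \int \sum_{n=L}^N \frac{r_n^2}{\mu(B(x,r_n))} \dd\mu(x)
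  \leq 2S_N
\]
for large $N$ with $S_N > 0$. Again the right-hand side of
\eqref{eq:final} is zero. \qed

\section{Proof of Theorem~\ref{thm:C}} \label{sec:C}

Let $\rho_n$ be $1$-Lipschitz and $B_n(x) = B(x,\rho_n(x))$. By
\eqref{eq:interval}, Lemma~\ref{lem:decouple} applies with $k=1$ to
the set $\{\, (x,y) : y \in B_n(x) \,\}$. It gives
\[
  \mu\{\, x : T^n x \in B_n(x) \,\}
  \leq \int \mu(B_n(x)) \dd\mu(x) + 3p(n).
\]
For the first statement, take $\rho_n \equiv r_n$. For the second, we
have $M_n < 1$ for large $n$, and we let $\rho_n(x) \geq r_n(x)$ be
the largest $r$ with $\mu(B(x,r)) \leq M_n$. This function is
$1$-Lipschitz, by the same inclusion of balls as before. In both cases
the bound is summable, and the Borel--Cantelli lemma applies. \qed

\section{Proof of Theorem~\ref{thm:D}} \label{sec:D}

The proof in \cite{KKP} uses Fourier series and divisibility
properties of the matrices $A^n - I$. We instead verify
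\eqref{eq:overlap}, an estimate of a kind familiar for lacunary
sequences, by averaging over small translations.

Let $V(r) = \mu(B(0,r))$. This is the volume of the part of a
Euclidean ball about the origin that lies in $[-\frac12,\frac12]^d$.
Hence $V$ is Lipschitz, and $V(r)$ is comparable to $\min(r,1)^d$. The
integer matrix $P_n = A^n - I$ is non-singular, so it preserves $\mu$.
We have $\Rio(r_n) = \limsup E_n$, where
\[
  E_n = \{\, x : P_n x \in B(0,r_n) \,\}, \qquad \mu(E_n) = V(r_n).
\]
The convergence case follows from the Borel--Cantelli lemma.

Suppose now that $\sum r_n^d = \infty$ and that $A$ is expanding. Then
$\|A^{-j}\| = O(\lambda^{-j})$ for some $\lambda > 1$, and the
matrices $(I - A^{-n})^{-1}$ are bounded because they tend to $I$. For
$m < n$, the identity
\[
  P_m P_n^{-1} = (A^{m-n} - A^{-n})(I - A^{-n})^{-1}
\]
shows that $|P_m P_n^{-1} w| \leq \delta := C_1 \lambda^{m-n}$ for all
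$w \in [0,1)^d$, where $C_1$ depends only on $A$.

Choose $x \in \T^d$ and $w \in [0,1)^d$ independently and uniformly.
The point $x + P_n^{-1} w$ is then uniform on $\T^d$. If it belongs to
$E_m \cap E_n$, then
\[
  P_m x \in B(0,r_m + \delta)
  \qquad \text{and} \qquad
  P_n x + w \in B(0,r_n).
\]
The first condition involves only $x$ and has probability
$V(r_m + \delta)$. For each $x$, the second has probability $V(r_n)$.
Since $V$ is Lipschitz,
\[
  \mu(E_m \cap E_n) \leq V(r_m + \delta)\, V(r_n)
  \leq \bigl(\mu(E_m) + C_2 \lambda^{m-n}\bigr)\, \mu(E_n),
\]
which is \eqref{eq:overlap}. As $\sum \mu(E_n) = \infty$, letting
$N \to \infty$ in Lemma~\ref{lem:second} shows that
$\bigcup_{n \geq L} E_n$ has full measure for every $L$. Hence
$\mu(\Rio(r_n)) = 1$. \qed

\end{document}
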